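\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=0.8in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\grad}{\vec{\nabla}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\title{Convergence of the Einstein-Cartan-Dirac equations\\ to their non-relativistic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that solutions of the Einstein-Dirac and Einstein-Cartan-Dirac (ECD) equations converge to solutions of the Schr\"odinger-Newton equation as $c\to\infty$. Earlier derivations of this time-dependent limit were formal. We allow any smooth initial spinor with square-integrable derivatives, without assuming symmetry, smallness or positive energy, and gravitational waves may be present. On any finite time interval, exact asymptotically flat solutions exist for all large $c$ and converge at the sharp rate $1/c$. We also prove that torsion first changes the spinor at order $1/c^2$, and we determine this change with an error of order $1/c^3$.
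\end{abstract}

\noindent\rule{\textwidth}{0.6pt}
\tableofcontents
\noindent\rule{\textwidth}{0.6pt}

\section{Introduction}
The Schr\"odinger-Newton (SN) equation describes a matter wave moving in the Newtonian field of its own density \cite{RB,Diosi,Penrose}:
\begin{equation}\label{SN}
i\hbar\,\pa_t u=-\frac{\hbar^2}{2m}\Delta u+m\phi\,u,\qquad \Delta\phi=4\pi Gm|u|^2 .
\end{equation}
Its relation to the self-gravitating Dirac field has been studied in two ways. The first is by formal expansion in $1/c$. Giulini and Gro{\ss}ardt \cite{GG} obtained Eq.~(\ref{SN}) in this way for a spherically symmetric metric. Khanapurkar, Pradhan, Dhruv and Singh \cite{KPDS} dropped the symmetry and included torsion, which they found not to contribute at leading order. Their calculation presupposes a family of solutions with a power series expansion, keeps only positive energies, and discards gravitational waves. Later work has treated post-Newtonian corrections \cite{BD,ASG} and the effect of torsion on a test spinor \cite{CB}, again by formal expansion. The second way is to prove that exact solutions converge. Stuart \cite{Stuart} and Rota Nodari \cite{RN} did so for static, spherically symmetric bound states of two spinors, without torsion. To our knowledge, there is no such theorem for time-dependent solutions.

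In this paper we prove one. For any smooth initial four-spinor with square-integrable derivatives and any $T>0$, we construct exact solutions on $0\le t\le T$ for all large $c$, and show that
\begin{equation}\label{intro1}
\psi=\begin{pmatrix}e^{-imc^2t/\hbar}\,u_+\\ e^{+imc^2t/\hbar}\,u_-\end{pmatrix}+O\Big(\frac1c\Big),\qquad g_{00}=1+\frac{2\phi}{c^2}+O\Big(\frac1{c^3}\Big),
\end{equation}
where
\begin{equation}\label{intro2}
i\hbar\,\pa_tu_\pm=\pm\Big(-\frac{\hbar^2}{2m}\Delta+m\phi\Big)u_\pm,\qquad \Delta\phi=4\pi Gm\big(|u_+|^2-|u_-|^2\big).
\end{equation}
If $u_-$ vanishes initially, this is Eq.~(\ref{SN}). We then compare the solutions with and without torsion. For positive energies, their difference equals, up to $O(1/c^3)$, the change produced in Eq.~(\ref{SN}) by the additional term $(3\pi G\hbar^2/c^2)|u|^2u$. The contact interaction responsible for this term is well known \cite{HD,Kerlick,Hehl}. What is new is the proof that it governs the difference between exact self-gravitating solutions.

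The paper is arranged as follows. Section 2 fixes the equations and conventions. Section 3 analyzes the Dirac equation, the energy-momentum tensor and the metric in turn, and ends with the convergence result, Theorem \ref{thm1}. Section 4 isolates the effect of torsion, in Theorem \ref{thm2}. After the conclusions, the Appendix supplies the initial data, the local existence proof and the inequalities used in the text.

Rigorous Newtonian limits are known for collisionless matter \cite{Rendall} and for perfect fluids \cite{Oliynyk}, in the latter case also with gravitational waves \cite{Oliynyk2}. Oliynyk and Schmidt \cite{OS} note that the method for fluids extends to matter whose propagation speed stays bounded as $c\to\infty$. The Dirac field is not of this kind: it propagates at speed $c$ and oscillates at frequency $mc^2/\hbar$. These two features have been handled in flat space-time for the nonlinear Dirac \cite{Najman,CW} and Maxwell-Dirac \cite{MN,BMS} equations, where the limit also has two coupled components. With gravity there is, in addition, an apparent loss of derivatives through the spin connection. For fixed $c$, the Cauchy problem is treated in \cite{FR,Chen,LMZ}. We take from Friedrich and Rendall \cite{FR} the use of covariant derivatives of the spinor as unknowns, and from Lottermoser \cite{Lott} the method of solving the constraints. Our estimates are uniform in $c$ because the rest-mass term cancels from every component of the energy-momentum tensor except the energy density, for any mixture of positive and negative energies. The one metric component driven by that density can be recovered from a constraint.

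\section{Preliminaries: The Einstein-Cartan-Dirac equations}
In the Einstein-Cartan theory, the torsion of a Dirac field is determined algebraically by the axial current $A^{(a)}=\bar\psi\gamma^{(a)}\gamma^5\psi$. Eliminating it leaves general relativity with the matter Lagrangian \cite{HD,Hehl}
\begin{equation}\label{lag}
\mathcal L=\hbar c\,\re\big(i\bar\psi\gamma^\mu\nabla_\mu\psi\big)-mc^2\bar\psi\psi-\lambda W,\qquad W=-\tfrac12A^{(a)}A_{(a)},
\end{equation}
where $\nabla_\mu$ is the torsion-free covariant derivative and $\lambda$ has the value
\begin{equation}
\lambda_{EC}=\frac{3\pi G\hbar^2}{c^2}.
\end{equation}
The Einstein-Dirac theory has $\lambda=0$. We let $\lambda$ range over a compact interval $\Lambda$. This covers both theories, other conventions for the sign and size of the coupling, and couplings which stay finite as $c\to\infty$.

From now on $\hbar=m=1$, $\ep=1/c\le 1$ and $x^0=ct$, so that $\pa_0=\ep\,\pa_t$. The field equations are
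\begin{align}
i\gamma^\mu\nabla_\mu\psi&=\ep^{-1}\psi+\ep\lambda N(\psi), & N(\psi)&=-A_{(a)}\gamma^{(a)}\gamma^5\psi,\label{Dirac}\\
G_{\mu\nu}&=8\pi G\ep^2\,\Theta_{\mu\nu}, & \Theta_{\mu\nu}&=\tfrac{\ep}{2}\re\big(i\bar\psi\gamma_\mu\nabla_\nu\psi+i\bar\psi\gamma_\nu\nabla_\mu\psi\big)-\ep^2\lambda Wg_{\mu\nu}.\label{Einstein}
\end{align}
Our conventions are these.
\begin{itemize}
\item The signature is $(+,-,-,-)$. Greek indices are world indices, indices in parentheses are tetrad indices, and $j,k,l$ run from 1 to 3. Repeated indices are summed.
\item $\gamma^\mu=e^\mu_{(a)}\gamma^{(a)}$ and $\nabla_\mu\psi=\pa_\mu\psi+\frac14\omega_{\mu(a)(b)}\gamma^{(a)}\gamma^{(b)}\psi$, with $\omega_{\mu(a)(b)}=g(e_{(a)},\nabla_\mu e_{(b)})$.
\item We use the Dirac basis, with $\beta=\gamma^{(0)}=\mathrm{diag}(\mathbb I_2,-\mathbb I_2)$ and $\alpha^j=\beta\gamma^{(j)}$. The upper and lower two-spinors of $\psi$ are $\psi_+$ and $\psi_-$. The operator $D=-i\alpha^j\pa_j$ satisfies $D\beta=-\beta D$ and $D^2=-\Delta$.
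\item $\grad f$ is the flat spatial gradient, $\pa f$ is the list of all four derivatives $\pa_\mu f$, and $\Box=\pa_0^2-\Delta$.
\item $H^s$ is the Sobolev space on $\mathbb R^3$ of integer order $s$, and $H^\infty=\bigcap_sH^s$. Potentials with a $1/|x|$ tail are measured in $X^s=\{f\in L^6:\grad f\in H^s\}$, with norm $\|\grad f\|_{H^s}$. For $s\ge1$ such functions are bounded and tend to zero at infinity. We call $g$ asymptotically flat if $g-\eta\in X^s$ for all $s$.
\end{itemize}
In the Dirac basis $A^{(0)}=2\re\psi_+^\dagger\psi_-$ and $A^{(j)}=\psi_+^\dagger\sigma^j\psi_++\psi_-^\dagger\sigma^j\psi_-$. The two-spinor identity $(p^\dagger\sigma^jp)(q^\dagger\sigma^jq)=2|p^\dagger q|^2-|p|^2|q|^2$ then gives
\begin{equation}\label{Fierz}
W=\tfrac12\big(|\psi_+|^2-|\psi_-|^2\big)^2+2\big(\im\psi_+^\dagger\psi_-\big)^2 .
\end{equation}
Note also that $\beta N=\pa W/\pa\psi^\dagger$. The Newtonian potential of a spinor will be denoted by
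\begin{equation}
\Phi[\psi]=-G\,|x|^{-1}*(\bar\psi\psi),\qquad \bar\psi\psi=|\psi_+|^2-|\psi_-|^2 .
\end{equation}

\section{Non-relativistic limit of the field equations}
\subsection{Ansatz for the metric and the spinor}
Our ansatz is an exact change of variables. We define $h^{\mu\nu}$ by
\begin{equation}\label{ansatz}
\fg^{\mu\nu}\equiv\sqrt{|g|}\,g^{\mu\nu}=\eta^{\mu\nu}+\ep^2h^{\mu\nu},
\end{equation}
and work in harmonic coordinates:
\begin{equation}\label{gauge}
\pa_0h^{0\nu}=-\pa_jh^{j\nu}.
\end{equation}
We remain in the region $\ep^2|h|\le\kappa$, where $\kappa$ is a small numerical constant. There we use the symmetric tetrad, that is, the square root near the identity of the matrix $g^{\mu\nu}\eta_{\nu a}$. It is a smooth function of $\ep^2h$, with
\begin{equation}\label{tetrad}
e^\mu_{(a)}=\delta^\mu_a+\frac{\ep^2}{2}\Big(h^{\mu\nu}\eta_{\nu a}-\frac12\delta^\mu_a\,\eta_{\rho\sigma}h^{\rho\sigma}\Big)+O(\ep^4|h|^2).
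\end{equation}
For the spinor we introduce
\begin{equation}
\chi_a=e^\mu_{(a)}\nabla_\mu\psi,\qquad \Psi=(\psi,\chi_1,\chi_2,\chi_3),\qquad Z=(\Psi,\pa h).
\end{equation}
The large quantity $\chi_0$ is left out of $Z$.

Remainders will be recorded as follows. The symbol $P_n$ stands for any scalar, vector or matrix polynomial in the real components of $Z$ which has no term of degree less than $n$, and whose coefficients are smooth functions of $(h,\ep,\lambda)$, \emph{including at} $\ep=0$. Its meaning may change at each occurrence. For example, $e^\mu_{(a)}=\delta^\mu_a+\ep^2P_0$ and $\omega_{\mu(a)(b)}=\ep^2P_1$. Equations containing $P_n$ are exact, and appendix section \ref{app:ineq} bounds these terms uniformly in $\ep$.

The free initial data are independent of $\ep$ and $\lambda$:
\begin{equation}\label{free}
\psi=\psi_0,\qquad h^{jk}=w_0^{jk},\qquad \pa_0h^{jk}=w_1^{jk}\qquad\text{at }t=0 .
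\end{equation}
Here $\psi_0\in H^\infty$ is an arbitrary four-spinor, and $w_0,w_1\in H^\infty$ are arbitrary symmetric, trace-free, divergence-free tensors. We write $w^{jk}$ for the solution of $\Box w^{jk}=0$ with data $(w_0,w_1)$. It remains trace-free and divergence-free, and represents a gravitational wave whose amplitude is of the same order as the Newtonian potential.

\subsection{Analyzing the Dirac equation}
In the tetrad frame, Eq.~(\ref{Dirac}) reads
\begin{equation}\label{chi0}
i\chi_0=\ep^{-1}\beta\psi-i\alpha^j\chi_j+\ep\lambda\beta N .
\end{equation}
Thus $\chi_0=\ep^{-1}P_1$. Passing to coordinate derivatives with Eq.~(\ref{tetrad}), we find
\begin{equation}\label{dpsi}
\pa_j\psi=\chi_j+\ep P_1,\qquad \ep\,\pa_0\psi=-i\beta\psi+\ep P_1 .
\end{equation}
The matrices $M^\mu=\beta\gamma^\mu=e^\mu_{(0)}+e^\mu_{(j)}\alpha^j$ are Hermitian, and
\begin{equation}\label{U}
M^0=1-\ep^2U+\ep^4P_0,\qquad M^j=\alpha^j+\ep^2P_0,\qquad U=-\tfrac14(h^{00}+h^{jj})+\tfrac12h^{0j}\alpha^j .
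\end{equation}
In terms of them the Dirac equation is
\begin{equation}\label{DiracM}
iM^\mu\pa_\mu\psi=\ep^{-1}\beta\psi+\ep\lambda\beta N+\ep^2P_2 .
\end{equation}
Multiplying by $(\ep M^0)^{-1}$, we obtain the form from which the limit will be taken:
\begin{equation}\label{Ham}
i\pa_t\psi=\ep^{-2}\beta\psi+\ep^{-1}D\psi+U\beta\psi+\lambda\beta N+\ep P_1 .
\end{equation}

We also need an equation for $\chi_j$ which is free of second derivatives of $h$. The covariant derivative of Eq.~(\ref{Dirac}) is
\begin{equation}\label{diffDirac}
i\gamma^\mu\nabla_\mu\nabla_\nu\psi=\ep^{-1}\nabla_\nu\psi+\ep\lambda\,N'(\psi)\nabla_\nu\psi+i\gamma^\mu[\nabla_\mu,\nabla_\nu]\psi ,
\end{equation}
where $N'$ is the real-linear differential of $N$. By the first Bianchi identity, the last term is a constant multiple of $R_{\mu\nu}\gamma^\mu\psi$. Eqs.~(\ref{Einstein}) and (\ref{chi0}) show that $R_{\mu\nu}=\ep^2P_2$. Now contract Eq.~(\ref{diffDirac}) with $\beta e^\nu_{(j)}$. The left side becomes $iM^\mu\pa_\mu\chi_j$ plus connection terms. Those which multiply $\chi_k$ are $\ep^2P_2$, and those which multiply $\chi_0$ are $\ep P_2$. Together with Eq.~(\ref{DiracM}), this gives
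\begin{equation}\label{Psi}
iM^\mu\pa_\mu\Psi-\ep^{-1}\beta\Psi=\ep P_1 ,
\end{equation}
where the matrices act on each of the four spinors in $\Psi$.

\subsection{Analyzing the energy-momentum tensor}
We substitute Eq.~(\ref{chi0}) into the definition of $\Theta$. Its tetrad components are
\begin{align}
\Theta_{(0)(0)}&=\bar\psi\psi+\ep\im\big(\psi^\dagger\alpha^j\chi_j\big)+\ep^2P_2,\\
\Theta_{(0)(j)}&=-\tfrac12\re\big(\psi^\dagger\alpha^j\beta\psi\big)-\tfrac\ep2\im\psi^\dagger\big(\chi_j+\alpha^j\alpha^k\chi_k\big)+\ep^2P_2,\label{T0j}\\
\Theta_{(j)(k)}&=\tfrac\ep2\im\psi^\dagger\big(\alpha^j\chi_k+\alpha^k\chi_j\big)+\ep^2P_2 .
\end{align}
The first term of Eq.~(\ref{T0j}) vanishes for every spinor, since $\alpha^j\beta$ is anti-Hermitian. Returning to world indices and using Eq.~(\ref{dpsi}), we get
\begin{equation}\label{T}
|g|\Theta^{00}=\bar\psi\psi+\ep P_2,\qquad |g|\Theta^{0j}=\ep P_2,\qquad |g|\Theta^{jk}=\ep\,b^{jk}+\ep^2P_2,
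\end{equation}
where $b^{jk}=\frac12\im\psi^\dagger(\alpha^j\pa_k\psi+\alpha^k\pa_j\psi)$.

The leading stress $b^{jk}$ mixes $\psi_+$ with $\psi_-$, and is nearly a time derivative. To see this, define
\begin{equation}
q^{jk}=\tfrac14\re\psi^\dagger\big(\alpha^j\beta\,\pa_k\psi+\alpha^k\beta\,\pa_j\psi\big).
\end{equation}
Both $b^{jk}$ and $q^{jk}$ are of type $P_2$. By Eq.~(\ref{dpsi}), the leading part of $\ep\,\pa_0(\psi^\dagger\alpha^j\beta\,\pa_k\psi)$ is
\[
i\psi^\dagger\beta\alpha^j\beta\,\pa_k\psi-i\psi^\dagger\alpha^j\pa_k\psi=-2i\,\psi^\dagger\alpha^j\pa_k\psi .
\]
Taking the real part and symmetrizing, we find
\begin{equation}\label{bq}
b^{jk}=\ep\,\pa_0q^{jk}+\ep\big(P_2+P_1\grad P_1\big),
\end{equation}
where a product such as $P_1\grad P_1$ stands for a finite sum of terms of that form.

\subsection{Constraints on the metric}\label{sec:metric}
Let $\mathcal H^\nu=\pa_\mu\fg^{\mu\nu}$. For any metric one has the identity \cite[\S 96]{LL}
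\begin{equation}\label{LL}
2|g|G^{\mu\nu}=\fg^{\rho\sigma}\pa_\rho\pa_\sigma\fg^{\mu\nu}-Q^{\mu\nu}
+\fg^{\mu\nu}\pa_\rho\mathcal H^\rho-\fg^{\mu\rho}\pa_\rho\mathcal H^\nu-\fg^{\nu\rho}\pa_\rho\mathcal H^\mu ,
\end{equation}
where $Q^{\mu\nu}$ is a quadratic form in $\pa\fg$ with coefficients smooth in $\fg$. In harmonic coordinates, Einstein's equations therefore become
\begin{equation}\label{wave}
\fg^{\rho\sigma}\pa_\rho\pa_\sigma h^{\mu\nu}=16\pi G|g|\Theta^{\mu\nu}+\ep^{-2}Q^{\mu\nu},\qquad \ep^{-2}Q^{\mu\nu}=\ep^2P_2 .
\end{equation}
By Eq.~(\ref{T}), nine of the ten components have a small source:
\begin{equation}\label{nine}
\fg^{\rho\sigma}\pa_\rho\pa_\sigma h^{j\nu}=\ep P_2 .
\end{equation}
The source for $h^{00}$ is of order one. An energy estimate over $0\le x^0\le T/\ep$ would lose a factor $1/\ep$ for this component, so we treat it differently. By Eq.~(\ref{gauge}), $\pa_0^2h^{0\nu}=-\pa_j\pa_0h^{j\nu}$. Every second derivative of $h^{0\nu}$ is thus a spatial derivative of components of $\pa h$, and $h^{\rho\sigma}\pa_\rho\pa_\sigma h^{0\nu}=\pa_jP_1^j+P_2$. The $0\nu$ components of Eq.~(\ref{wave}) turn into the constraints
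\begin{equation}\label{constraint}
-\Delta h^{0\nu}=\pa_j\pa_0h^{j\nu}+16\pi G\,\delta^\nu_0\,\bar\psi\psi+\ep P_2+\ep^2\pa_jP_1^j .
\end{equation}

The next two lemmas provide a solution for a short time. They are proved in appendix sections \ref{app:data} and \ref{app:local}.

\begin{lemma}\label{lem:data}
For small $\ep$ and all $\lambda\in\Lambda$, the free data (\ref{free}) extend to Cauchy data with $h\in L^6$ and $Z\in H^\infty$ which satisfy Eqs.~(\ref{gauge}) and (\ref{constraint}). For each $s\ge3$ and all $\ep\le\ep_0(s)$, these data obey
\[
\|h^{00}+4\Phi[\psi_0]\|_{X^s}+\|h^{0j}\|_{X^s}+\|\pa_0h^{0\nu}\|_{H^s}+\|\chi_j-\pa_j\psi_0\|_{H^s}\le C\ep ,
\]
and $Z(0)\in H^s$ is Lipschitz in $\lambda$, uniformly in $\ep$.
\end{lemma}

\begin{lemma}\label{lem:local}
These data determine a unique local solution of Eqs.~(\ref{Dirac}), (\ref{Einstein}) and (\ref{gauge}) with $h\in L^6$ and with $Z$ continuous in time in every $H^s$. It can be continued as long as $\|Z\|_{H^3}$ stays bounded and $\ep^2|h|\le\kappa/2$.
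\end{lemma}

We now bound this solution uniformly in $\ep$. Fix $s\ge3$, and suppose that
\begin{equation}\label{boot}
\|Z(t)\|_{H^3}\le K\qquad\text{for }0\le t\le T' .
\end{equation}
Then $|h|\le CK$, so $\ep^2|h|\le\kappa/2$ for small $\ep$. With $\pa^I$ denoting spatial derivatives, define an energy which omits $h^{00}$:
\begin{equation}\label{energy}
\mathcal E=\sum_{|I|\le s}\int\Big[(\pa^I\Psi)^\dagger M^0\pa^I\Psi+\sum_{j,\nu}\Big(\fg^{00}(\pa_0\pa^Ih^{j\nu})^2-\fg^{kl}\,\pa_k\pa^Ih^{j\nu}\,\pa_l\pa^Ih^{j\nu}\Big)\Big]d^3x .
\end{equation}
It is equivalent to $\|\Psi\|_{H^s}^2+\sum_{j,\nu}\|\pa h^{j\nu}\|_{H^s}^2$. The mass term in Eq.~(\ref{Psi}) is Hermitian, and the sources in Eqs.~(\ref{Psi}) and (\ref{nine}) carry a factor $\ep$. As shown in appendix section \ref{app:energy}, it follows that
\begin{equation}\label{dE}
\frac{d\mathcal E}{dt}=\frac1\ep\frac{d\mathcal E}{dx^0}\le C\|Z\|_{H^s}^2 .
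\end{equation}
It remains to recover $\pa h^{00}$. The time derivative is $\pa_0h^{00}=-\pa_jh^{j0}$, which $\mathcal E$ controls. For the gradient we apply the inequalities (\ref{ell}) and (\ref{tame}) to Eq.~(\ref{constraint}) with $\nu=0$:
\[
\|\grad h^{00}\|_{H^s}\le C\Big(\sum_j\|\pa_0h^{j0}\|_{H^s}+\|\psi\|_{H^s}+\ep\|Z\|_{H^s}\Big).
\]
Hence $\|Z\|_{H^s}\le C\mathcal E^{1/2}+C\ep\|Z\|_{H^s}$. For small $\ep$ the last term can be absorbed on the left, and Eq.~(\ref{dE}) becomes $d\mathcal E/dt\le C\mathcal E$. We have proved the following.

\begin{lemma}\label{lem:bound}
There are $C$ and $\ep_0>0$, depending only on $K$, $s$, $\Lambda$ and $G$, such that (\ref{boot}) and $\ep\le\ep_0$ imply $\|Z(t)\|_{H^s}\le Ce^{Ct}\|Z(0)\|_{H^s}$ for $0\le t\le T'$.
\end{lemma}

\subsection{Passage to the non-relativistic limit}\label{sec:limit}
Fix $T>0$ and $r\ge3$, and put $s=r+3$. We continue to assume (\ref{boot}), for some $T'\le T$, and remove this assumption at the end. By Lemmas \ref{lem:data} and \ref{lem:bound} and Eq.~(\ref{dpsi}), $Z$ is bounded in $H^s$ and $\psi$ is bounded in $H^{s+1}$. These bounds, and all $O$-terms below, are uniform in $\ep$, $\lambda$ and $0\le t\le T'\le T$.

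\medskip\noindent\textbf{Einstein's equations}: Let $v^{jk}=h^{jk}-w^{jk}$, which has zero Cauchy data. The term $h^{\rho\sigma}\pa_\rho\pa_\sigma h^{jk}$ is bounded in $H^{s-1}$, by Eq.~(\ref{solved}). Hence Eqs.~(\ref{T}), (\ref{bq}) and (\ref{wave}) give
\[
\Box v=16\pi G\ep^2\pa_0q+O(\ep^2)\qquad\text{in }H^{s-1}.
\]
With $p=\pa_0v-16\pi G\ep^2q$, this is the first order system
\[
\pa_0p-\grad\cdot\grad v=O(\ep^2),\qquad \pa_0\grad v-\grad p=16\pi G\ep^2\grad q=O(\ep^2)\qquad\text{in }H^{s-1}.
\]
The homogeneous system preserves the $H^{s-1}$ norm of $(p,\grad v)$. That norm is $O(\ep^2)$ initially, and $x^0\le T/\ep$. Therefore $\pa v=O(\ep)$ in $H^{s-1}$.

Since $w$ is divergence-free, Eq.~(\ref{gauge}) gives $\pa_0h^{0k}=-\pa_jv^{jk}=O(\ep)$ in $H^{s-1}$. For the same reason, the first term on the right of Eq.~(\ref{constraint}) with $\nu=k$ is $\pa_j\pa_0v^{jk}$. So for every $\nu$ this term is the divergence of a quantity which is $O(\ep)$ in $H^{s-1}$. Inequality (\ref{ell}) now yields
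\begin{equation}\label{metriclimit}
h^{00}=-4\Phi[\psi]+O(\ep),\qquad h^{0k}=O(\ep),\qquad h^{jk}=w^{jk}+O(\ep)\qquad\text{in }X^{s-1},
\end{equation}
and Eq.~(\ref{gauge}) gives $\pa_0h^{00}=O(\ep)$ in $H^{s-1}$. As $w$ is trace-free, it drops out of Eq.~(\ref{U}), leaving $U=\Phi[\psi]+O(\ep)$ in $X^{s-1}$.

\medskip\noindent\textbf{Dirac equation}: Eq.~(\ref{Ham}) has become
\begin{equation}\label{closed}
i\pa_t\psi=(\ep^{-2}\beta+\ep^{-1}D)\psi+F(\psi)+O(\ep)\quad\text{in }H^s,\qquad F(\psi)=\Phi[\psi]\beta\psi+\lambda\frac{\pa W}{\pa\psi^\dagger}.
\end{equation}
By (\ref{prod}) and (\ref{ell}), $F$ comes from a bounded real-trilinear map on $H^n$ for each $n\ge2$. We remove the term $\ep^{-1}D$ by the first step of the Foldy-Wouthuysen transformation \cite{FW}. The operator $S=1+\frac\ep2\beta D$ satisfies the exact identity
\[
S\,(\ep^{-2}\beta+\ep^{-1}D)=\ep^{-2}\beta S-\tfrac12\beta\Delta .
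\]
Put $\theta=t/\ep^2$ and $y=e^{i\theta\beta}S\psi$. Since $S\psi=\psi+O(\ep)$ in $H^s$, we obtain
\begin{equation}\label{y}
i\pa_ty=-\tfrac12\beta\Delta y+e^{i\theta\beta}F(e^{-i\theta\beta}y)+O(\ep)\qquad\text{in }H^{s-2}.
\end{equation}
In particular $\pa_ty$ is bounded in $H^{s-2}$.

The phase does not affect $\Phi$. For the quartic term, Eq.~(\ref{Fierz}) gives
\[
W(e^{-i\theta\beta}y)=W_0(y)-\re\big[e^{4i\theta}(y_+^\dagger y_-)^2\big],\qquad W_0(y)=\tfrac12\big(|y_+|^2-|y_-|^2\big)^2+|y_+^\dagger y_-|^2 .
\]
Differentiating with respect to $y^\dagger$, we get
\[
e^{i\theta\beta}F(e^{-i\theta\beta}y)=F_0(y)+\lambda\big(e^{4i\theta}n_1(y)+e^{-4i\theta}n_2(y)\big),\qquad F_0(y)=\Phi[y]\beta y+\lambda\frac{\pa W_0}{\pa y^\dagger},
\]
where $n_1$ and $n_2$ are cubic polynomials in $y$ and $y^\dagger$. The oscillating terms cancel in the equation for
\[
\tilde y=y+\tfrac14\lambda\ep^2\big(e^{4i\theta}n_1(y)-e^{-4i\theta}n_2(y)\big).
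\]
The other terms introduced by this change are $O(\ep^2)$, because $\pa_ty$ is bounded. Thus
\begin{equation}\label{ytilde}
i\pa_t\tilde y=-\tfrac12\beta\Delta\tilde y+F_0(\tilde y)+O(\ep),\qquad \tilde y=e^{i\theta\beta}\psi+O(\ep)\qquad\text{in }H^{s-2}.
\end{equation}
Without the remainder, this is the following system for a four-spinor $u=(u_+,u_-)$:
\begin{equation}\label{limit}
\begin{gathered}
i\pa_tu_\pm=\pm\big(-\tfrac12\Delta+\phi+\lambda\rho\big)u_\pm+\lambda\,(u_\mp^\dagger u_\pm)\,u_\mp,\\
\Delta\phi=4\pi G\rho,\qquad \rho=|u_+|^2-|u_-|^2,\qquad u(0)=\psi_0,
\end{gathered}
\end{equation}
with $\phi=\Phi[u]$. We call $\Lambda$ \emph{admissible} if, for each $\lambda\in\Lambda$, this system has an $H^\infty$ solution on $[0,T]$. Appendix section \ref{app:limit} shows that $u$ then depends smoothly on $\lambda$. It also shows that for \emph{every} $\psi_0$ and $T$, some interval $[-\lambda_T,\lambda_T]$ with $\lambda_T>0$ is admissible.

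Let $\Lambda$ be admissible. The group $e^{it\beta\Delta/2}$ is unitary on $H^{s-2}$, and $\tilde y$ and $u$ are bounded there. Duhamel's formula gives
\begin{equation}\label{Gronwall}
\|(\tilde y-u)(t)\|_{H^{s-2}}\le C\ep+C\int_0^t\|(\tilde y-u)(t')\|_{H^{s-2}}\,dt' .
\end{equation}
By Gronwall's inequality, $\psi=e^{-i\theta\beta}u+O(\ep)$ in $H^{s-2}=H^{r+1}$. Consequently $\Phi[\psi]=\phi+O(\ep)$ in $X^r$.

\medskip\noindent\textbf{Time of existence}: Define
\begin{equation}\label{star}
\psi_*=e^{-i\beta t/\ep^2}u,\qquad h_*^{00}=-4\phi,\qquad h_*^{0j}=0,\qquad h_*^{jk}=w^{jk}.
\end{equation}
Let $Z_*$ be obtained from $Z$ by replacing $\psi$, $\chi_j$, $\grad h^{00}$ and $\pa h^{jk}$ with $\psi_*$, $\pa_j\psi_*$, $-4\grad\phi$ and $\pa w^{jk}$, and all other entries with zero. The Sobolev norms of $\pa w$ are conserved, so $\|Z_*\|_{H^3}\le K_0$ on $[0,T]$, with $K_0$ independent of $\ep$ and $\lambda$. Choose $K=K_0+1$. By Lemma \ref{lem:data}, (\ref{boot}) holds strictly at $t=0$ when $\ep$ is small. On any interval $[0,T']$ where it holds, we have shown that $\|Z-Z_*\|_{H^r}\le C\ep$, with $C$ independent of $T'$. For small $\ep$ this improves (\ref{boot}) to $\|Z\|_{H^3}\le K_0+\frac12$. By continuity and Lemma \ref{lem:local}, the solution exists and satisfies (\ref{boot}) on all of $[0,T]$. This proves our first result.

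\begin{theorem}\label{thm1}
Fix free data as in Eq.~(\ref{free}), a time $T>0$, an integer $r\ge3$ and an admissible interval $\Lambda$. There are $C$ and $\ep_0>0$ such that, for all $0<\ep\le\ep_0$ and $\lambda\in\Lambda$, Eqs.~(\ref{Dirac}) and (\ref{Einstein}) have a smooth, asymptotically flat solution with these data on $0\le t\le T$, and
\begin{equation}\label{main}
\sup_{0\le t\le T}\Big(\|\psi-\psi_*\|_{H^r}+\|h-h_*\|_{X^r}\Big)\le C\ep .
\end{equation}
Here $\psi_*$ and $h_*$ are given by Eqs.~(\ref{limit}) and (\ref{star}). In particular, uniformly in space and time,
\begin{equation}
g_{00}=1+2\ep^2\phi+O(\ep^3),\quad g_{0j}=O(\ep^3),\quad g_{jk}=-(1-2\ep^2\phi)\delta_{jk}-\ep^2w^{jk}+O(\ep^3).
\end{equation}
\end{theorem}

For the Einstein-Dirac equations $\lambda=0$, any $T$ is allowed, and we obtain Eqs.~(\ref{intro1}) and (\ref{intro2}). The two signs of the energy are coupled through $\phi$ whenever both are present. If $u_-$ vanishes initially, it vanishes for all time, and $u_+$ obeys the SN equation.

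The rate in Eq.~(\ref{main}) is sharp for every $\psi_0\ne0$. At $t_1=\pi\ep^2/2$ we have $e^{-i\theta\beta}=-i\beta$. Since $\pa_ty$ and $\pa_tu$ are bounded, it follows that, in $L^2$,
\[
\psi(t_1)=-i\big(1-\tfrac\ep2\beta D\big)\beta\big(1+\tfrac\ep2\beta D\big)\psi_0+O(\ep^2)=\psi_*(t_1)-i\ep D\psi_0+O(\ep^2),
\]
and $\|D\psi_0\|_{L^2}=\|\grad\psi_0\|_{L^2}>0$.

\section{Contribution of torsion to the non-relativistic limit}\label{sec:torsion}
In the Einstein-Cartan theory $\lambda=\lambda_{EC}=3\pi G\ep^2$. For any $T$, this lies in $[-\lambda_T,\lambda_T]$ once $\ep$ is small, and it changes $u$ by only $O(\ep^2)$. Theorem \ref{thm1} therefore establishes Eqs.~(\ref{intro1}) and (\ref{intro2}) for the ECD equations as well. However, the error in that theorem is larger than the effect of torsion. To resolve the effect, we show that the error is almost the same in the two theories.

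Consider two solutions with the same free data and the same $\ep$, and with distinct couplings $\lambda,\lambda'$ in an admissible interval. Primes refer to the second solution, and a hat denotes a difference: $\hat f=f-f'$. Let $s=r+3$. By Lemma \ref{lem:bound}, both $Z$ and $Z'$ are bounded in $H^{s+1}$ on $[0,T]$ for small $\ep$. Put $d=\|\hat Z\|_{H^s}+|\hat\lambda|$. Subtracting the two copies of Eqs.~(\ref{Psi}) and (\ref{nine}), we get
\begin{align}
iM^\mu\pa_\mu\hat\Psi-\ep^{-1}\beta\hat\Psi&=\ep\hat P_1-i\hat M^\mu\pa_\mu\Psi',\\
\fg^{\rho\sigma}\pa_\rho\pa_\sigma\hat h^{j\nu}&=\ep\hat P_2-\ep^2\hat h^{\rho\sigma}\pa_\rho\pa_\sigma h'^{\,j\nu}.
\end{align}
Here $\|\hat M^\mu\|_{X^s}\le C\ep^2d$, while Eq.~(\ref{solved}) gives $\ep\|\pa\Psi'\|_{H^s}+\|\pa\pa h'\|_{H^s}\le C$. By (\ref{prod}) and (\ref{lip}), both right sides are therefore at most $C\ep d$ in $H^s$. Taking differences in Eq.~(\ref{solved}) also gives $\ep\|\pa\hat\Psi\|_{H^{s-1}}+\|\pa\pa\hat h\|_{H^{s-1}}\le Cd$. Since $H^{s-1}\subset L^\infty$, the commutators of appendix section \ref{app:energy}, acting now on the differences, are at most $C\ep d$ in $L^2$.

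Let $\mathcal E_1$ be the energy (\ref{energy}) of $(\hat\Psi,\hat h^{j\nu})$, formed with the coefficients of the first solution. The bounds just obtained give $\pa_t\mathcal E_1\le Cd^2$. The differences of Eqs.~(\ref{gauge}) and (\ref{constraint}) give $d\le C(\mathcal E_1^{1/2}+|\hat\lambda|)+C\ep d$, as in section \ref{sec:metric}, and the last term is again absorbed. Finally $d(0)\le C|\hat\lambda|$ by Lemma \ref{lem:data}. Gronwall's inequality yields
\begin{equation}\label{Zlip}
\sup_{0\le t\le T}\|\hat Z\|_{H^s}\le C|\hat\lambda| .
\end{equation}

For each norm $\|\cdot\|$ used in section \ref{sec:limit}, define a norm on pairs by
\[
\|f\|^{\sharp}=\|f\|+\|f'\|+\frac{\|\hat f\|}{|\hat\lambda|}.
\]
Every step from the beginning of that section to Eq.~(\ref{Gronwall}) holds in these norms, because only three kinds of estimate occur there.
\begin{enumerate}
\item The remainders $P_n$ and the derivatives (\ref{solved}) are bounded. In the new norms this follows from (\ref{Zlip}) and (\ref{lip}). The solution $u$ is bounded in them too, being smooth in $\lambda$.
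\item Multilinear maps are bounded. This carries over because $\widehat{f_1f_2}=\hat f_1f_2+f_1'\hat f_2$. In particular $\|F_0(\tilde y)-F_0(u)\|^\sharp\le C\|\tilde y-u\|^\sharp$ in $H^{s-2}$.
\item Linear operators are applied: derivatives, the flat wave group, $\Delta^{-1}$, $S$, $e^{i\theta\beta}$ and $e^{it\beta\Delta/2}$. None depends on $\lambda$, so each commutes with taking differences.
\end{enumerate}
Thus Eq.~(\ref{main}) holds in the new norms, which means that
\begin{equation}\label{mainlip}
\sup_{0\le t\le T}\Big(\|\hat\psi-\hat\psi_*\|_{H^r}+\|\hat h-\hat h_*\|_{X^r}\Big)\le C\ep\,|\lambda-\lambda'| .
\end{equation}
Now take $\lambda=\lambda_{EC}$ and $\lambda'=0$. Let $\xi$ and $\phi_1$ be the derivatives of $u$ and $\phi$ with respect to $\lambda$ at $\lambda=0$. Then $\hat u=\lambda_{EC}\,\xi+O(\ep^4)$, $\hat\phi=\lambda_{EC}\,\phi_1+O(\ep^4)$ and $\hat w=0$. The part of $g_{\mu\nu}$ which is nonlinear in $\ep^2h$ contributes only $O(\ep^6)$ to $\hat g_{\mu\nu}$. We arrive at our second result.

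\begin{theorem}\label{thm2}
Fix free data as in Eq.~(\ref{free}), any $T>0$ and any $r\ge3$. For small $\ep$, the ECD solution and the Einstein-Dirac (ED) solution with these data both exist on $[0,T]$. Uniformly on this interval,
\begin{align}
\psi^{ECD}-\psi^{ED}&=3\pi G\ep^2\,e^{-i\beta t/\ep^2}\xi+O(\ep^3)&&\text{in }H^r,\\
g^{ECD}_{\mu\nu}-g^{ED}_{\mu\nu}&=6\pi G\ep^4\,\phi_1\,\delta_{\mu\nu}+O(\ep^5)&&\text{in }X^r.
\end{align}
If $\psi_0=(u_0,0)$, then $\xi_-=0$ and
\begin{equation}\label{xi}
i\pa_t\xi_+=\big(-\tfrac12\Delta+\phi\big)\xi_++\phi_1u_++|u_+|^2u_+,\qquad \Delta\phi_1=8\pi G\re(u_+^\dagger\xi_+),\qquad \xi_+(0)=0,
\end{equation}
where $(u_+,\phi)$ is the solution of the SN equation with $u_+(0)=u_0$.
\end{theorem}

The correction is non-zero whenever $u_0\ne0$, since $\pa_t\xi_+(0)=-i|u_0|^2u_0$. It also shows up in the scalar $\bar\psi\psi$. For $u_-=0$, Eq.~(\ref{limit}) gives $\pa_t\rho=-\grad\cdot\im(u_+^\dagger\grad u_+)$. At $t=0$, the time derivative of this current depends on $\lambda$ only through the term $-\lambda\rho\grad\rho$. Hence
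\begin{equation}
(\bar\psi\psi)^{ECD}-(\bar\psi\psi)^{ED}=\frac{3\pi G\ep^2}{4}\Big[t^2\,\Delta|u_0|^4+O(t^3)\Big]+O(\ep^3).
\end{equation}
Torsion thus begins by lowering any non-degenerate maximum of the density. This agrees with the known repulsion between aligned spins \cite{Kerlick,Hehl}.

\section{Conclusions}
The formal limit found in \cite{GG,KPDS} is a true limit of exact solutions. Every $H^\infty$ solution of the SN equation is approximated, on any finite time interval, by solutions of the Einstein-Dirac equations and by solutions of the ECD equations. Gravitational waves need not be excluded, since they do not affect the limiting matter wave even when they are as strong as the Newtonian potential. Negative energies need not be excluded either, and they lead to the coupled system (\ref{intro2}).

Torsion first changes the spinor at order $1/c^2$ and the metric at order $1/c^4$, by the amounts given in Theorem \ref{thm2}. That theorem isolates the part due to torsion. It does not compute the ordinary post-Newtonian corrections, which are common to the two theories and cancel in the difference. If the coupling $\lambda$ is instead held fixed as $c\to\infty$, the contact interaction survives at leading order, and the limit is Eq.~(\ref{limit}) for as long as its solution stays smooth.

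As in \cite{GG,KPDS}, the spinor here is a classical field. The negative sign of $|u_-|^2$ in Poisson's equation reflects the indefinite energy of that field, and is not a statement about antiparticles in quantum field theory. Our constants depend on $T$, so the behaviour as $t\to\infty$ at fixed $c$ is a separate question.

\section{Appendix}
\subsection{Sobolev inequalities and bounds on the remainders}\label{app:ineq}
Let $s\ge1$. Sobolev embedding and the Leibniz rule give
\begin{equation}\label{prod}
\|f\|_{L^6}+\|f\|_{L^\infty}\le C\|f\|_{X^1},\qquad \|fv\|_{H^n}\le C\|f\|_{X^s}\|v\|_{H^n}\quad(0\le n\le s+1).
\end{equation}
The equation $-\Delta f=J+\pa_jJ^j$ has a unique solution in $X^s$ whenever the right side of the following inequality is finite:
\begin{equation}\label{ell}
\|f\|_{X^s}\le C\Big(\|J\|_{L^1}+\|J\|_{H^{s-1}}+\sum_j\|J^j\|_{H^s}\Big).
\end{equation}
This follows by Fourier transformation. At low frequencies one uses that the transform of $J$ is bounded by $\|J\|_{L^1}$, and that $|k|^{-2}$ is locally integrable on $\mathbb R^3$.

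We also use two inequalities of Moser \cite[Ch.~2]{Majda}. For smooth $F$ and $n\ge1$, the derivatives of order $n$ satisfy $\|\grad^nF(v)\|_{L^2}\le C(\|v\|_{L^\infty})\|\grad^nv\|_{L^2}$. For $|I|\le s$,
\begin{equation}\label{comm}
\|[\pa^I,f]v\|_{L^2}\le C\big(\|\grad f\|_{L^\infty}\|v\|_{H^{s-1}}+\|\grad f\|_{H^{s-1}}\|v\|_{L^\infty}\big).
\end{equation}

Now let $s\ge3$, $h\in L^6$ and $\|Z\|_{H^3}\le K$. Then $h$, $Z$ and $\grad Z$ are bounded pointwise, and $|P_n|\le C|Z|^n$. Apply the first Moser inequality with $v=(h,Z)$, noting that $\grad h$ is part of $Z$. The result is
\begin{equation}\label{tame}
\|P_1\|_{H^s}+\|P_2\|_{L^1}\le C(K)\|Z\|_{H^s},\qquad \|\bar\psi\psi\|_{H^s}+\|\bar\psi\psi\|_{L^1}\le C(K)\|\psi\|_{H^s}.
\end{equation}
Every $P_2$ is also a $P_1$. A $P_0$ is a constant plus an element of $X^{s-1}$, so it is a bounded multiplier on $H^n$ for $n\le s$, by (\ref{prod}). The derivatives of $P_n$ with respect to $h$ and $\lambda$ are of type $P_n$, and those with respect to $Z$ are of type $P_{n-1}$. Integrating along the segment between two configurations, we obtain
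\begin{equation}\label{lip}
\|\hat P_1\|_{H^s}+\|\hat P_2\|_{L^1}\le Cd,\qquad \|\hat P_0\,v\|_{H^n}\le Cd\,\|v\|_{H^n}\quad(n\le s),
\end{equation}
where hats denote differences and $d=\|\hat Z\|_{H^s}+|\hat\lambda|$. Here $C$ depends on the $H^s$ norms of the two values of $Z$. None of the constants depends on $\ep$.

\subsection{Initial data}\label{app:data}
We prove Lemma \ref{lem:data}. The unknowns are $f^\nu=h^{0\nu}|_{t=0}$. Since $w_0$ is divergence-free, Eq.~(\ref{gauge}) holds at $t=0$ if we set
\[
\pa_0h^{0j}=0,\qquad \pa_0h^{00}=-\pa_jf^j .
\]
We define $\pa_0\psi$ at $t=0$ by the Dirac equation. Let $P_n^\circ$ be defined like $P_n$, but with $Z$ replaced by $(\psi_0,\grad\psi_0,\pa h)$, a list which is affine in $\grad f$. Then $\pa_0\psi=\ep^{-1}P_1^\circ$. As $e^0_{(j)}=\ep^2P_0^\circ$, we get
\begin{equation}\label{chidata}
\chi_j=\pa_j\psi_0+\ep P_1^\circ .
\end{equation}
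So on the initial slice every $P_n$ is a $P_n^\circ$, and Eq.~(\ref{T}) is valid there.

Since $w_1$ is divergence-free, $\pa_j\pa_0h^{j\nu}=0$ at $t=0$. The constraints therefore say that the $0\nu$ components of Eq.~(\ref{wave}) hold with $\pa_0^2h^{0\nu}$ replaced by zero:
\begin{equation}\label{dataeq}
-\Delta f^\nu+\ep^2w_0^{jk}\pa_j\pa_kf^\nu-2\ep^2\delta^\nu_0\,f^j\pa_j\pa_kf^k=16\pi G\,\delta_0^\nu\,\bar\psi_0\psi_0+\ep P_2^\circ .
\end{equation}
With $f_*=(-4\Phi[\psi_0],0,0,0)$, this has the form
\[
f=f_*+(-\Delta)^{-1}\big(\ep P_2^\circ+\ep^2\pa_jP_1^{\circ j}\big).
\]
By (\ref{ell}), (\ref{tame}) and (\ref{lip}), the right side maps the unit ball about $f_*$ in $X^s$ into the ball of radius $C\ep$. Its Lipschitz constant in $f$ and in $\lambda$ is at most $C\ep$. For small $\ep$ there is thus a unique fixed point. It is Lipschitz in $\lambda$ and satisfies $\|f-f_*\|_{X^s}\le C\ep$. By uniqueness in $X^3$, it does not depend on $s$. Together with Eq.~(\ref{chidata}), this gives the stated bounds.

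It remains to show smoothness at fixed $\ep$. If $f\in X^n$ with $n\ge3$, the right side of Eq.~(\ref{dataeq}) lies in $H^n$. The operator $\Delta-\ep^2w_0^{jk}\pa_j\pa_k$ is uniformly elliptic, and its coefficients have bounded derivatives of all orders. Elliptic regularity gives first $f^j\in X^{n+1}$, and then $f^0\in X^{n+1}$. By induction, $Z(0)\in H^\infty$.

\subsection{Local existence and propagation of the gauge condition}\label{app:local}
We prove Lemma \ref{lem:local}. Here $\ep$ is fixed. The strategy of reducing the Einstein-Dirac system to wave equations is known (see \cite[\S4.4]{FR} and \cite{Chen}). We give the argument for our tetrad and with the cubic term.

Inserting the Christoffel symbols in the definition of $\omega$ gives
\[
\omega_{\mu(a)(b)}=\Big[g_{\rho\sigma}e^\rho_{(a)}\pa_\mu e^\sigma_{(b)}+\tfrac12e^\rho_{(a)}e^\sigma_{(b)}\pa_\mu g_{\rho\sigma}\Big]+\tfrac12e^\rho_{(a)}e^\sigma_{(b)}\big(\pa_\sigma g_{\rho\mu}-\pa_\rho g_{\sigma\mu}\big).
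\]
The square bracket contains derivatives in the direction $\mu$ only. The last term contributes to $\gamma^\mu\nabla_\mu$ the matrix
\[
\tfrac14\gamma^\mu\gamma^{[\rho}\gamma^{\sigma]}\pa_\sigma g_{\rho\mu}
=\tfrac14\big(g^{\mu\rho}\gamma^\sigma-g^{\mu\sigma}\gamma^\rho\big)\pa_\sigma g_{\rho\mu}
=\tfrac18\gamma^\mu\pa_\mu\ln|g|+\tfrac14|g|^{-1/2}\mathcal H^\mu\gamma_\mu .
\]
Hence there are matrices $B_{\rho\sigma}(h)$, smooth in $h$, such that
\begin{equation}\label{split}
\gamma^\mu\nabla_\mu\psi=\gamma^\mu\big(\pa_\mu+B_{\rho\sigma}\,\pa_\mu h^{\rho\sigma}\big)\psi+\tfrac14|g|^{-1/2}\mathcal H^\mu\gamma_\mu\psi .
\end{equation}
Let $E=i\gamma^\mu\nabla_\mu\psi-\ep^{-1}\psi-\ep\lambda N$, and let $\tilde E$ be the same expression with the last term of Eq.~(\ref{split}) omitted. We solve Eq.~(\ref{wave}), with $\Theta$ as defined in Eq.~(\ref{Einstein}), together with
\begin{equation}\label{squared}
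\gamma^\nu\pa_\nu\tilde E=0 .
\end{equation}
By the Clifford relation, the second derivatives in Eq.~(\ref{squared}) are
\[
ig^{\mu\nu}\pa_\mu\pa_\nu\psi+iB_{\rho\sigma}\big(g^{\mu\nu}\pa_\mu\pa_\nu h^{\rho\sigma}\big)\psi ,
\]
and the second of these terms can be eliminated by Eq.~(\ref{wave}). For $V=(h-h|_{t=0},\psi)$ we thus have a system
\[
g^{\mu\nu}(x,V)\,\pa_\mu\pa_\nu V=\mathcal F(x,V,\pa V).
\]
Its coefficients are smooth, their derivatives are bounded for bounded $(V,\pa V)$ in the region $\ep^2|h|\le\kappa$, and $\mathcal F(\cdot,0,0)\in H^\infty$. The standard theorem for such quasilinear wave systems \cite{HKM}, \cite[\S6.4]{Hormander} gives a unique local $H^\infty$ solution for $H^\infty$ data. The solution continues as long as $(V,\pa V)$ is bounded in $H^3$ and $g$ remains close to $\eta$.

We check that it solves the original equations. At $t=0$ we have $\mathcal H=0$ and $E=0$, and so $\tilde E=0$. Eq.~(\ref{squared}) is equivalent to the symmetric hyperbolic system $M^\nu\pa_\nu\tilde E=0$. Hence $\tilde E$ vanishes identically, and
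\begin{equation}\label{EH}
E=\tfrac i4|g|^{-1/2}\mathcal H^\mu\gamma_\mu\psi .
\end{equation}
The action of (\ref{lag}) is invariant under diffeomorphisms and local Lorentz transformations. Its symmetric energy-momentum tensor differs from $\ep^{-2}\Theta_{\mu\nu}$ by a multiple of $g_{\mu\nu}\re(\bar\psi E)$. The Noether identities therefore express $\nabla_\mu\Theta^{\mu\nu}$ as a real-linear combination of $E$ and $\pa E$. By Eq.~(\ref{EH}), it is a linear combination of $\mathcal H$ and $\pa\mathcal H$. Next, Eqs.~(\ref{LL}) and (\ref{wave}) give
\[
G^{\mu\nu}-8\pi G\ep^2\Theta^{\mu\nu}=\frac1{2|g|}\big(\fg^{\mu\nu}\pa_\rho\mathcal H^\rho-\fg^{\mu\rho}\pa_\rho\mathcal H^\nu-\fg^{\nu\rho}\pa_\rho\mathcal H^\mu\big).
\]
Taking the divergence, we find that $\fg^{\rho\sigma}\pa_\rho\pa_\sigma\mathcal H^\nu$ is a linear combination of $\mathcal H$ and $\pa\mathcal H$ with smooth coefficients. Comparison of Eqs.~(\ref{wave}) and (\ref{dataeq}) shows that $\pa_0^2h^{0\nu}=0$ at $t=0$, so $\pa_0\mathcal H^\nu=0$ there. By uniqueness for linear wave systems, $\mathcal H\equiv0$. Eqs.~(\ref{Dirac}), (\ref{Einstein}) and (\ref{gauge}) follow.

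Conversely, any solution of those equations solves the wave system, which proves uniqueness. Finally, a bound on $\|Z\|_{H^3}$ bounds $(V,\pa V)$ in $H^3$ on finite time intervals, by Eq.~(\ref{dpsi}) and by integrating $\pa_0h$ in time. This is the continuation criterion.

\subsection{The energy inequality}\label{app:energy}
We prove Eq.~(\ref{dE}) under the assumption (\ref{boot}). Solving Eqs.~(\ref{Psi}) and (\ref{wave}) for $\pa_0\Psi$ and $\pa_0^2h$ gives
\begin{equation}\label{solved}
\pa\Psi=\ep^{-1}P_1+P_0\grad Z,\qquad \pa\pa h=P_2+P_0\grad Z .
\end{equation}
The factors $P_0$ here are functions of $\ep^2h$ alone, so $P_0\grad Z=\grad P_1+P_2$. By (\ref{tame}),
\[
\ep\|\pa\Psi\|_{H^{s-1}}+\|\pa\pa h\|_{H^{s-1}}\le C\|Z\|_{H^s},\qquad \ep\|\pa\Psi\|_{L^\infty}+\|\pa\pa h\|_{L^\infty}\le C .
\]
Moreover, $\pa M^\mu$ and $\pa\fg^{\rho\sigma}$ are of the form $\ep^2P_1$. Let $|I|\le s$.

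For $v=\pa^I\Psi$, Eq.~(\ref{Psi}) gives
\[
iM^\mu\pa_\mu v-\ep^{-1}\beta v=J,\qquad J=\ep\,\pa^IP_1-i[\pa^I,M^\mu]\pa_\mu\Psi .
\]
In the commutator, the factor $\ep^2$ from $\grad M^\mu$ outweighs the factor $\ep^{-1}$ from $\pa\Psi$. By (\ref{comm}) and (\ref{tame}), $\|J\|_{L^2}\le C\ep\|Z\|_{H^s}$. Since $\beta$ and $M^\mu$ are Hermitian,
\[
\pa_0\int v^\dagger M^0v\,d^3x=\int\Big[v^\dagger(\pa_\mu M^\mu)v+2\im(v^\dagger J)\Big]d^3x\le C\ep\|Z\|_{H^s}^2 .
\]

For $v=\pa^Ih^{j\nu}$, Eq.~(\ref{nine}) gives
\[
\fg^{\rho\sigma}\pa_\rho\pa_\sigma v=J,\qquad J=\ep\,\pa^IP_2-\ep^2[\pa^I,h^{\rho\sigma}]\pa_\rho\pa_\sigma h^{j\nu},
\]
and again $\|J\|_{L^2}\le C\ep\|Z\|_{H^s}$. Multiplying by $2\pa_0v$ and integrating by parts, we get
\[
\pa_0\int\big[\fg^{00}(\pa_0v)^2-\fg^{kl}\pa_kv\,\pa_lv\big]d^3x\le2\|J\|_{L^2}\|\pa v\|_{L^2}+C\|\pa\fg\|_{L^\infty}\|\pa v\|_{L^2}^2\le C\ep\|Z\|_{H^s}^2 .
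\]
Summing over $I$, $j$ and $\nu$ gives Eq.~(\ref{dE}).

\subsection{Solutions of the limiting system}\label{app:limit}
The arguments of this section are standard for Hartree equations. We include them because the energy of Eq.~(\ref{limit}) is indefinite.

The map $F_0$ is cubic and bounded on $H^2$, so Eq.~(\ref{limit}) has a unique local $H^2$ solution, which continues while its norm is bounded. For $n\ge2$, Moser's inequality and (\ref{ell}) give $\|F_0(u)\|_{H^n}\le C(\|u\|_{H^2})\|u\|_{H^n}$. The solution therefore remains in $H^\infty$. The Duhamel equation is polynomial in $(u,\lambda)$ on $C([0,T];H^n)\times\mathbb R$, and its linearization in $u$ is a uniquely solvable Volterra equation. By the implicit function theorem, the set of $\lambda$ for which the solution exists on $[0,T]$ is open, and $u$ is smooth in $\lambda$ on this set.

It remains to show that the set contains $\lambda=0$, for every $T$. In that case $\|u\|_{L^2}$ is conserved. Splitting the Newtonian integral at a radius $R$ gives $\|\phi\|_{L^\infty}\le C(R^{-1}\|u\|_{L^2}^2+R\|u\|_{L^6}^2)$. Optimizing in $R$, and using the Hardy-Littlewood-Sobolev inequality for $\grad\phi$, we find
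\[
\|\phi\|_{L^\infty}+\|\grad\phi\|_{L^3}\le C\|u\|_{L^2}\|u\|_{L^6}.
\]
The endpoint Strichartz inequality \cite{KT} bounds the $L^2_tL^6_x$ norm of a solution of the Schr\"odinger equation by the $L^2$ norm of its data plus the $L^1_tL^2_x$ norm of its source. On a time interval of length $\tau$ it gives
\[
\|u\|_{L^2_tL^6_x}\le C\|\psi_0\|_{L^2}+C\tau^{1/2}\|\psi_0\|_{L^2}^2\,\|u\|_{L^2_tL^6_x}.
\]
Choosing $\tau$ small in terms of $\|\psi_0\|_{L^2}$ and iterating, we bound $\int\|u\|_{L^6}\,dt$ on any finite interval of existence. Finally,
\[
\frac{d}{dt}\|\grad u\|_{L^2}\le\|\grad\phi\|_{L^3}\|u\|_{L^6}\le C\|u\|_{L^6}\|\grad u\|_{L^2},\qquad
\frac{d}{dt}\|u\|_{H^2}\le C\|\phi\|_{X^1}\|u\|_{H^2}\le C\|u\|_{H^1}^2\|u\|_{H^2}.
\]
Gronwall's inequality bounds first the $H^1$ norm and then the $H^2$ norm. The solution with $\lambda=0$ thus exists for all time.

\end{document}
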